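\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\qd}{q_{\mathrm{d}}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\sC}{\mathsf{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
\DeclareMathOperator{\re}{Re}

\title{\bf Modularity of the Open Gromov-Witten Potential of the Elliptic Orbifold $\bP^1_{2,3,6}$}
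\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the genus zero open Gromov-Witten potential of $\bP^1_{2,3,6}$ in closed form. An explicit change of coordinates, which involves a single mock modular form, turns it into the Weierstrass equation with coefficients $E_4$ and $E_6$. Hence the potential and its generating matrix factorization extend over the global K\"ahler moduli space, and the generalized SYZ map is the inverse mirror map. In the original coordinates, three of the coefficients are transcendental over the field of quasi-modular forms. This settles the case left open by Lau and Zhou.
\end{abstract}

\section{Introduction}

An elliptic orbifold $\bP^1_{a,b,c}$, where $\frac1a+\frac1b+\frac1c=1$, is mirror to a weighted homogeneous polynomial in three variables. Cho, Hong and Lau \cite{CHL} constructed such a polynomial $W$, the open Gromov-Witten potential, by counting polygons bounded by Seidel's immersed Lagrangian \cite{Sei}. Its coefficients are series around the large volume limit $q=0$. For $(a,b,c)=(3,3,3)$ and $(2,4,4)$, Lau and Zhou \cite[Theorem 1.1]{LZ} expressed these series through modular forms, and thereby continued $W$ over a modular curve. They also treated $\bP^1_{2,2,2,2}$.

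The remaining elliptic orbifold is $\bP^1_{2,3,6}$. By Cho, Hong, Kim and Lau \cite{CHKL}, its potential is
\begin{equation}\label{eq:W}
W=\qd^6x^2-\qd\,xyz+c_y\,y^3+c_{yz2}\,y^2z^2+c_{yz4}\,yz^4+c_z\,z^6,\qquad \qd^{48}=q=e^{2\pi i\tau},
\end{equation}
where the four coefficients count triangles, quadrilaterals, pentagons and hexagons. Two statements about \eqref{eq:W} were proposed in \cite[Section 3.3]{LZ}. The first is that its coefficients are modular up to inessential factors and summands. The second, supported by computer checks there and in \cite{CHKL}, is that the generalized SYZ map defined by $W$ is the inverse mirror map.

We prove the second statement. We show that the first is false in the given coordinates, and true after a canonical change of coordinates. Put
\begin{equation}\label{eq:H}
F=\sum_{n\ge1}\frac{(-1)^{n-1}n\,q^{n(n+1)/2}}{1-q^n},\qquad
H=\frac{48F-2E_2}{\eta^3}=2q^{-\frac18}(-1+45q+231q^2+770q^3+\cdots).
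\end{equation}
This $H$ is the weight $\frac12$ mock modular form of Mathieu moonshine \cite{EOT,DMZ}.

\begin{thm}\label{thm:main}
In the coordinates
\begin{equation}\label{eq:coords}
\tx=\qd^3x-\tfrac12\qd^{-2}yz,\qquad
\ty=\eta\Big(\qd\,y-\frac{H}{24}\,\qd^{-6}z^2\Big),\qquad
\tz=\frac{\qd^{-3}z}{\eta},
\end{equation}
the open Gromov-Witten potential of $\bP^1_{2,3,6}$ is
\begin{equation}\label{eq:main}
W=\tx^2-\ty^3+\frac{E_4}{48}\,\ty\tz^4-\frac{E_6}{864}\,\tz^6 .
\end{equation}
Equivalently, $c_y=-\qd^3\eta^3$ and
\begin{equation}\label{eq:coeffs}
\begin{gathered}
\qd^4c_{yz2}=\frac14+\frac{\eta^3H}{8},\qquad
\qd^{11}c_{yz4}=\frac{E_4}{48\eta^3}-\frac{\eta^3H^2}{192},\\
\qd^{18}c_z=\frac{\eta^3H^3}{13824}-\frac{E_4H}{1152\eta^3}-\frac{E_6}{864\eta^6}.
\end{gathered}
\end{equation}
Hence $W$ extends holomorphically over the compactified modular curve of the full group $\mathrm{SL}(2,\Z)$, and the generalized SYZ map equals the inverse mirror map.
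\end{thm}

The mock modular form cannot be avoided. Let $\CK$ be the field of meromorphic functions on the upper half plane $\bH$ that are algebraic over $\C(q,E_2,E_4,E_6)$. It contains all rational powers of $q$. It also contains all quasi-modular forms of integral or half-integral weight, for any subgroup of finite index and any multiplier system of finite order.

\begin{thm}\label{thm:trans}
None of $H$, $c_{yz2}$, $c_{yz4}$, $c_z$ lies in $\CK$. The potential \eqref{eq:W} cannot be brought into $\CK[x,y,z]$ by an automorphism of $\CK[x,y,z]$, nor by rescaling $x,y,z$ with arbitrary nonzero meromorphic functions of $\tau$.
\end{thm}

The Seidel Lagrangian is mirror to a matrix factorization $M$ of $W$, and the same dichotomy holds for it. Below, $e_i$ and $\iota_i$ denote wedge product and contraction with the $i$-th basis vector and covector of $\C^3$.

\begin{thm}\label{thm:MF}
The entries of $M$ do not all lie in $\CK[x,y,z]$. However, $M$ is isomorphic over $\CO(\bH)[x,y,z]$ to the matrix factorization $(\bigwedge^*\C^3,\tilde\delta)$ with modular coefficients given by
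\[
\tilde\delta=\tx e_1+\ty e_2+\tz e_3+\tx\,\iota_1+\Big(\frac{E_4}{48}\tz^4-\ty^2\Big)\iota_2-\frac{E_6}{864}\tz^5\,\iota_3 .
\]
\end{thm}

The shift of $y$ in \eqref{eq:coords} has a geometric origin. Cutting an acute corner off a polygon replaces a factor $y$ by $z^2$. Summing over the possible cuts produces the finite sums that appear in the elliptic transformation law of the Appell-Lerch sum. We use this to evaluate the hexagon count by the residue theorem (Theorem \ref{thm:hex}). The formula has four free parameters, and it yields a refinement of Theorem \ref{thm:main} in which the perimeters of the polygons are recorded by Jacobi forms (Theorem \ref{thm:jacobi}).

\begin{remark}
The closest earlier results are as follows. Bringmann, Rolen and Zwegers \cite{BRZ} found non-holomorphic modular completions of $c_{yz2}$ and $c_{yz4}$, which already point against modularity. They also proved the pentagon identity that we use (Proposition \ref{prop:pent}). Bringmann, Kaszian and Rolen \cite{BKR} showed, using generalized error functions, that $c_z$ is a mock modular form of higher depth. Bringmann, Kaszian and Zhou evaluated counts of certain quadrilaterals and pentagons in \cite{BKZ1}, leaving hexagons for later work. In \cite{BKZ2} they proved mock modularity, of depth at most $N-3$, for counts of convex $N$-gons with rationality conditions. The link between quadrilaterals and Appell-Lerch sums goes back to Polishchuk \cite{Pol}. To our knowledge the hexagon formula and the identity \eqref{eq:main} are new. One might also approach the $j$-invariant of $\{W=0\}$ through the Kodaira-Spencer isomorphism of \cite{ACHL} and closed-string mirror theorems. We use neither, and we do not consider bulk deformations.
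\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects the facts we need about theta functions and Appell-Lerch sums. Section \ref{sec:GW} evaluates the polygon counts and proves \eqref{eq:main}, \eqref{eq:coeffs} and Theorem \ref{thm:trans}. Section \ref{sec:MF} treats the matrix factorization. Section \ref{sec:global} deduces the last sentence of Theorem \ref{thm:main} and gives the transformation law of $W$ in the original coordinates.

\section{Preliminaries on modular forms}\label{sec:prelim}

Throughout, $t=2\pi i\tau$ and $q^r=e^{rt}$. The Eisenstein series $E_2,E_4,E_6$ have constant term $1$, and $\eta$ is the Dedekind function. Elliptic variables are scaled so that the period lattice is $2\pi i\Z+t\Z$. The letters $\alpha,\beta$ always run over $\{\frac12,\frac32,\dots\}$, and $\chi(\alpha)=(-1)^{\alpha-1/2}$. We write
\[
\sS(u)=\frac1{2\sinh(u/2)},\qquad \sC(u)=\frac12\coth\frac u2 .
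\]

\subsection{Theta functions}

The odd theta function $\vt(u)=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}e^{(n+1/2)u}$ satisfies $\vt(u+2\pi i)=-\vt(u)$ and $\vt(u+t)=-q^{-1/2}e^{-u}\vt(u)$. Its product expansion gives
\begin{equation}\label{eq:thetaexp}
\vt(u)=\eta^3u\,\exp\Big(\frac{E_2u^2}{24}-\frac{E_4u^4}{2880}+\frac{E_6u^6}{181440}+O(u^8)\Big).
\end{equation}
For $|\re u|,|\re v|<|\re t|$, Kronecker's identity \cite[Section 3]{Zag} reads
\begin{equation}\label{eq:K}
K(u,v):=\frac{\eta^3\,\vt(u+v)}{\vt(u)\vt(v)}=\sC(u)+\sC(v)-\sum_{m,n\ge1}q^{mn}\,2\sinh(mu+nv).
\end{equation}
The function $K$ is $2\pi i$-periodic in $u$, has residue $1$ at $u=0$, and satisfies $K(u+t,v)=e^{-v}K(u,v)$.

\subsection{Appell-Lerch sums}

Define
\begin{equation}\label{eq:mu}
\mu(u,v)=\frac1{\vt(v)}\sum_{n\in\Z}(-1)^nq^{n^2/2}e^{nv}\,\sS(u+nt),\qquad
h(\tau)=\int_\R\frac{e^{\pi i\tau r^2}}{\cosh\pi r}\,dr .
\end{equation}
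Our $\mu(u,v)$ is $-i$ times Zwegers' function evaluated at $(u/2\pi i,v/2\pi i)$. In this normalization, \cite[Propositions 1.4 and 1.5]{Zw} give
\begin{gather}
\mu(u,v)=\mu(v,u)=\mu(-u,-v)=-\mu(u+2\pi i,v),\label{eq:sym}\\
\mu(u+t,v)=-q^{1/2}e^{u-v}\mu(u,v)-q^{3/8}e^{(u-v)/2},\label{eq:step}\\
\mu(u+r,v+r)-\mu(u,v)=-\frac{\eta^3\,\vt(u+v+r)\vt(r)}{\vt(u)\vt(v)\vt(u+r)\vt(v+r)},\label{eq:diag}\\
\mu(u,u;\tau)+(-i\tau)^{-1/2}\mu(u/\tau,u/\tau;-1/\tau)=-\tfrac12h(\tau).\label{eq:muS}
\end{gather}
For $m\ge0$ put
\[
\phi_m(d)=\sum_{\alpha<m}\chi(\alpha)\,q^{-\alpha^2/2}e^{-\alpha d},\qquad \phi_{-m}(d)=\phi_m(-d).
\]
Iterating \eqref{eq:step}, and using \eqref{eq:sym} for negative $m$, we get
\begin{equation}\label{eq:shift}
\mu(u+mt,v)=(-1)^mq^{m^2/2}e^{m(u-v)}\big(\mu(u,v)+\phi_m(u-v)\big)\qquad(m\in\Z).
\end{equation}
Expanding the terms $n\neq0$ of \eqref{eq:mu} in geometric series gives, for small $u$ and $v$,
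\begin{equation}\label{eq:trap}
\vt(v)\mu(u,v)=\sS(u)+\sum_{n\ge1}\sum_\alpha(-1)^{n-1}q^{n^2/2+n\alpha}\,2\sinh(nv+\alpha u).
\end{equation}

\begin{lem}\label{lem:H}
Up to terms of degree at least three in $u,v$,
\begin{equation}\label{eq:muexp}
\vt(v)\mu(u,v)=\frac1u-\frac{E_2}{24}\,u+2Fv+\cdots.
\end{equation}
The constant term of the Laurent expansion of $\mu(u,u)$ at $u=0$ is $H/24$, and
\begin{equation}\label{eq:HS}
H(\tau)+(-i\tau)^{-1/2}H(-1/\tau)=-12\,h(\tau).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:trap}, the expansion has the form $1/u+gu+2Fv+\cdots$ for some $g=g(\tau)$. With \eqref{eq:thetaexp} this gives
\[
\eta^3uv\,\mu(u,v)=1+gu^2+2Fuv-\frac{E_2}{24}v^2+(\text{degree}\ge4).
\]
The left side is symmetric in $u,v$, so $g=-E_2/24$. Setting $v=u$, we find the constant term $(2F-E_2/12)/\eta^3=H/24$. Taking constant terms in \eqref{eq:muS} gives \eqref{eq:HS}.
\end{proof}

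\section{The open Gromov-Witten potential}\label{sec:GW}

\subsection{The polygon counts}

Our only input from Floer theory in this section is the following computation. Put
\[
A(N,a,b,c)=\binom{N+2}2-\binom{a+1}2-\binom{b+1}2-\binom{c+1}2 .
\]

\begin{thm}[{\cite{CHKL}, see also \cite[Section 3.3]{LZ}}]\label{thm:CHKL}
The potential of $\bP^1_{2,3,6}$ is \eqref{eq:W}, where, with all indices non-negative,
\begin{align*}
c_y&=\qd^9\sum_a(-1)^{a+1}(2a+1)q^{a(a+1)/2},\\
c_{yz2}&=\qd^{-4}\sum_{N\ge a}\Big((-1)^{N-a}(6N-2a+8)q^{A(N,a,0,0)}+(2N+4)q^{A(N,a,N-a,0)}\Big),\\
c_{yz4}&=\qd^{-17}\sum_{N\ge a+b}(-1)^{N-a-b}(6N-2a-2b+7)q^{A(N,a,b,0)},\\
c_z&=\qd^{-30}\Big(\frac16\sum_{N=a+b+c}+\frac13\sum_{N>a+b+c}\Big)(-1)^{N-a-b-c}(6N-2a-2b-2c+6)q^{A(N,a,b,c)}.
\end{align*}
\end{thm}

In the references, $c_z$ is summed over one triple from each cyclic orbit of $(a,b,c)$, with weight $1/i$ on a set called $T_i$, where $i\in\{1,2,3,6\}$. We have summed over all triples instead.\footnote{The definition of $T_1$ in \cite{LZ} calls $a,b,c$ ``distinct'' while allowing $a=c<b$. The word is to be read as ``not all equal''. The stated inequalities then select one triple from each free orbit.}

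Jacobi's identity gives $c_y=-\qd^3\eta^3$, as noted in \cite{LZ}. In the variables $X=\qd^3x$, $Y=\qd y$, $Z=\qd^{-3}z$ we therefore have
\begin{equation}\label{eq:f}
W=\big(X-\tfrac12YZ\big)^2+Z^6f(Y/Z^2),\qquad f(Y)=-\eta^3Y^3+b_2Y^2+b_1Y+b_0,
\end{equation}
where
\[
b_2=\qd^4c_{yz2}-\tfrac14,\qquad b_1=\qd^{11}c_{yz4},\qquad b_0=\qd^{18}c_z .
\]
It remains to determine the cubic $f$.

\subsection{Pentagons and hexagons}

Take a parallelogram with angle $\pi/3$ and sides $m,n\ge1$. Cutting equilateral triangles off one or both acute corners gives a pentagon or a hexagon. We count these by
\begin{align*}
P_5(\xi_1,\xi_2;d)&=\sum_{m,n\ge1}\ \sum_{\alpha<\min(m,n)}\chi(\alpha)\,q^{mn-\alpha^2/2}\,2\sinh(m\xi_1+n\xi_2-\alpha d),\\
P_6(\xi_1,\xi_2;d,d')&=\sum_{m,n\ge1}\ \sum_{\alpha,\beta<\min(m,n)}\chi(\alpha)\chi(\beta)\,q^{mn-\alpha^2/2-\beta^2/2}\,2\sinh(m\xi_1+n\xi_2-\alpha d-\beta d').
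\end{align*}
If $m\le n$, the exponents of $q$ are at least $mn-(m-\frac12)^2\ge n-\frac14$. So for fixed $\tau$, both series converge absolutely and uniformly near the origin. In this subsection all elliptic variables are small and generic. The resulting identities then hold between meromorphic functions near the origin.

\begin{lem}\label{lem:sum}
Let $\kappa_l=\sC(\xi_1+lt)+\sC(\xi_2+lt)$. For all $Y,Y'\in\C$,
\begin{multline*}
\sum_{l\in\Z}q^{l^2}e^{l(\xi_1+\xi_2)}\kappa_l\,\big(Y+\phi_l(d)\big)\big(Y'+\phi_l(d')\big)\\
=K(\xi_1,\xi_2)\,YY'-P_5(\xi_1,\xi_2;d')\,Y-P_5(\xi_1,\xi_2;d)\,Y'-P_6(\xi_1,\xi_2;d,d').
\end{multline*}
\end{lem}

\begin{proof}
We have $\sC(u)=-\frac12-\sum_{j\ge1}e^{ju}$ for $\re u<0$. Hence for $l>0$,
\[
q^{l^2}e^{l(\xi_1+\xi_2)}\kappa_l=-\sum_{\min(m,n)=l}q^{mn}e^{m\xi_1+n\xi_2}.
\]
The term $-l$ of the sum is minus the term $l$ with $\xi_1,\xi_2,d,d'$ negated. The term $l=0$ is $(\sC(\xi_1)+\sC(\xi_2))YY'$. Now add these up and use \eqref{eq:K}.
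\end{proof}

The next identity is \cite[Theorem 1.3]{BRZ}. We include a short proof in our normalization.

\begin{prop}[Bringmann-Rolen-Zwegers]\label{prop:pent}
We have
\[
P_5(\xi_1,\xi_2;\xi_1+\xi_2-w)=K(\xi_1,\xi_2)\,\mu(\xi_1+\xi_2,w)-\vt(w)\,\mu(\xi_1,w)\mu(\xi_2,w).
\]
\end{prop}

\begin{proof}
Multiply the series for $\mu(\xi_1,w)$ and $\mu(\xi_2,w)$, and apply $\sS(u)\sS(v)=\sS(u+v)(\sC(u)+\sC(v))$. In each of the two resulting double sums, sum first over the index that does not occur in $\sC$. This gives
\[
\vt(w)\mu(\xi_1,w)\mu(\xi_2,w)=\sum_{l\in\Z}(-1)^lq^{l^2/2}e^{lw}\kappa_l\,\mu(\xi_1+\xi_2+lt,w).
\]
By \eqref{eq:shift}, the right side is the coefficient of $Y'$ in Lemma \ref{lem:sum}, for $Y=\mu(\xi_1+\xi_2,w)$ and $d=\xi_1+\xi_2-w$.
\end{proof}

For hexagons we use variables $\xi_1,\xi_2,\xi_3,w_+,w_-$ subject to
\[
\xi_1+\xi_2+\xi_3=w_++w_- .
\]
For $\{i,j,k\}=\{1,2,3\}$ put
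\[
K_i=K(\xi_j,\xi_k),\qquad \mu_i^\pm=\mu(\xi_i,w_\pm),\qquad \nu_i^\pm=\mu(\xi_j+\xi_k,w_\pm).
\]
We also need the theta quotients
\begin{equation}\label{eq:quot}
\Delta_\pm=-\frac{\eta^3\,\vt(w_++w_-)\vt(w_\mp-\xi_3)}{\vt(w_+)\vt(w_-)\vt(\xi_3)\vt(\xi_1+\xi_2)},\qquad
\Theta=\frac{\eta^6\,K(\xi_1+\xi_3,\xi_2+\xi_3)}{\vt(\xi_3)^2\vt(w_+)\vt(w_-)} .
\end{equation}
Formula \eqref{eq:diag}, with $(u,v,r)=(w_\pm,\xi_3,w_\mp-\xi_3)$, says that $\Delta_\pm=\nu_3^\mp-\mu_3^\pm$.

\begin{thm}\label{thm:hex}
With $d_\pm=w_\pm-\xi_3$, we have
\[
P_6(\xi_1,\xi_2;d_+,d_-)=\sum_\pm\vt(w_\pm)\,\mu_1^\pm\mu_2^\pm\mu_3^\pm-\sum_{i=1}^3K_i\,\nu_i^+\nu_i^-+K_3\Delta_+\Delta_--\Theta .
\]
\end{thm}

\begin{proof}
Consider
\[
\Phi(u)=K(u,\xi_3)\,\mu(u+\xi_3,w_+)\,\mu(u+\xi_3,w_-)\,\big(\sC(\xi_1-u)+\sC(\xi_2-u)\big).
\]
By \eqref{eq:sym} it is a meromorphic function on the cylinder $\C/2\pi i\Z$. We estimate it on the circles $\re u=(N+\frac12)\re t$, $N\in\Z$. Away from the imaginary axis, $\sS(v)=O(e^{-|\re v|/2})$. So on these circles $\sS(u+\xi_3+nt)=O(|q|^{(|N|-|n|)/2})$, and each factor $\mu$ is $O(|q|^{|N|/2})$. The factor $K$ is $O(e^{|N\xi_3|})$, and the last factor is bounded. Since $\xi_3$ is small, $\Phi$ tends to $0$ uniformly as $N\to\pm\infty$. Hence the residues of $\Phi$ add up to zero. There are three kinds of poles.

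\smallskip
(i) \emph{The points $u=-lt$, $l\in\Z$.} Here $K(u,\xi_3)$ has residue $e^{l\xi_3}$. By \eqref{eq:sym} and \eqref{eq:shift},
\[
\mu(\xi_3-lt,w_\pm)=\mu(-\xi_3+lt,-w_\pm)=(-1)^lq^{l^2/2}e^{ld_\pm}\big(\mu_3^\pm+\phi_l(d_\pm)\big).
\]
Since $\xi_3+d_++d_-=\xi_1+\xi_2$, Lemma \ref{lem:sum} shows that these residues add up to
\[
K_3\mu_3^+\mu_3^--P_5(\xi_1,\xi_2;d_-)\,\mu_3^+-P_5(\xi_1,\xi_2;d_+)\,\mu_3^--P_6(\xi_1,\xi_2;d_+,d_-).
\]

(ii) \emph{The points $u=\xi_1$ and $u=\xi_2$.} The residues are $-K_2\nu_2^+\nu_2^-$ and $-K_1\nu_1^+\nu_1^-$.

\smallskip
(iii) \emph{The points $u=-\xi_3-lt$, $l\in\Z$.} Here $\mu(u+\xi_3,w_\pm)$ has a simple pole with residue $(-1)^lq^{l^2/2}e^{lw_\pm}/\vt(w_\pm)$. The factor $K(u,\xi_3)$ has a simple zero, with derivative $-e^{l\xi_3}\eta^6/\vt(\xi_3)^2$. So $\Phi$ has at most a simple pole, and these residues add up to
\[
-\frac{\eta^6}{\vt(\xi_3)^2\vt(w_+)\vt(w_-)}\sum_{l\in\Z}q^{l^2}e^{l(\xi_1+\xi_2+2\xi_3)}\big(\sC(\xi_1+\xi_3+lt)+\sC(\xi_2+\xi_3+lt)\big).
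\]
By the coefficient of $YY'$ in Lemma \ref{lem:sum}, this equals $-\Theta$.

\smallskip
Since $d_\mp=\xi_1+\xi_2-w_\pm$, Proposition \ref{prop:pent} gives $P_5(\xi_1,\xi_2;d_\mp)=K_3\nu_3^\pm-\vt(w_\pm)\mu_1^\pm\mu_2^\pm$. The vanishing of the total residue therefore reads
\[
P_6=\sum_\pm\vt(w_\pm)\mu_1^\pm\mu_2^\pm\mu_3^\pm+K_3\big(\mu_3^+\mu_3^--\nu_3^+\mu_3^+-\nu_3^-\mu_3^-\big)-K_1\nu_1^+\nu_1^--K_2\nu_2^+\nu_2^--\Theta .
\]
The expression in parentheses equals $\Delta_+\Delta_--\nu_3^+\nu_3^-$.
\end{proof}

\subsection{The Weierstrass form}

We now set $\xi_1=\xi_2=\xi_3=2\ep$ and $w_\pm=3\ep$, so that $d_\pm=\ep$. Each polygon is then weighted by the hyperbolic sine of $\ep$ times its perimeter. Define
\[
f_\ep(Y)=-\tfrac13\vt(3\ep)Y^3+\big(\vt(3\ep)\mu(2\ep,3\ep)-\tfrac12K(2\ep,2\ep)\big)Y^2+P_5(2\ep,2\ep;\ep)\,Y+\tfrac16P_6(2\ep,2\ep;\ep,\ep).
\]

\begin{lem}\label{lem:first}
We have $f_\ep=\ep f+O(\ep^3)$ and $b_2=\eta^3H/8$.
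\end{lem}

\begin{proof}
All coefficients of $f_\ep$ are odd in $\ep$. The claim for $Y^3$ follows from \eqref{eq:thetaexp}.

By \eqref{eq:K} and \eqref{eq:trap}, the coefficient of $Y^2$ is
\[
-\tfrac12\tanh\tfrac\ep2+\sum_{n\ge1}\sum_\alpha(-1)^{n-1}q^{n^2/2+n\alpha}\,2\sinh\big((3n+2\alpha)\ep\big)+\sum_{m,n\ge1}q^{mn}\sinh\big(2(m+n)\ep\big).
\]
Put $(n,\alpha)=(N-a+1,a+\frac12)$ in the first sum and $(m,n)=(a+1,N-a+1)$ in the second. The term linear in $\ep$ becomes $\qd^4c_{yz2}-\frac14=b_2$. On the other hand, \eqref{eq:thetaexp} gives $K(2\ep,2\ep)=1/\ep+E_2\ep/3+O(\ep^3)$. Together with \eqref{eq:muexp}, this shows that the same linear term is $6F-E_2/4=\eta^3H/8$.

In $P_5$ put $(m,n,\alpha)=(a+k+1,\,b+k+1,\,k+\frac12)$ with $a,b,k\ge0$, and let $N=a+b+k$. Then $\chi(\alpha)=(-1)^k$ and
\[
mn-\tfrac12\alpha^2=A(N,a,b,0)-\tfrac18,\qquad 2(2m+2n-\alpha)=6N-2a-2b+7 .
\]
So the linear term of $P_5(2\ep,2\ep;\ep)$ is $q^{-1/8}\qd^{17}c_{yz4}=b_1$.

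The terms of $P_6$ with $\beta\ge\alpha$ are parametrized by
\[
(m,n,\alpha,\beta)=\big(a+c+k+1,\ a+b+k+1,\ a+\tfrac12,\ a+k+\tfrac12\big),\qquad a,b,c,k\ge0 .
\]
With $N=a+b+c+k$ we have $\chi(\alpha)\chi(\beta)=(-1)^k$ and
\[
mn-\tfrac12\alpha^2-\tfrac12\beta^2=A(N,a,b,c)-\tfrac14,\qquad 2(2m+2n-\alpha-\beta)=6N-2a-2b-2c+6 .
\]
The terms with $\beta<\alpha$ duplicate those with $k>0$. So the linear term of $\frac16P_6(2\ep,2\ep;\ep,\ep)$ is $q^{-1/4}\qd^{30}c_z=b_0$.
\end{proof}

For a cubic $g=a_3Y^3+3a_2Y^2+3a_1Y+a_0$, set
\[
I_2(g)=a_2^2-a_1a_3,\qquad I_3(g)=a_3^2a_0-3a_1a_2a_3+2a_2^3 .
\]
These are unchanged by translations of $Y$, and
\begin{equation}\label{eq:depress}
g=a_3U^3-\frac{3I_2(g)}{a_3}\,U+\frac{I_3(g)}{a_3^2},\qquad U=Y+\frac{a_2}{a_3}.
\end{equation}

\begin{thm}\label{thm:jacobi}
Write $[n]=\vt(n\ep)/\eta^3$. Then
\begin{align*}
I_2(-6f_\ep)&=\frac{[4]^2}{[2]^4}-\frac{4[1][6]}{[2]^3[3]},\\
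I_3(-6f_\ep)&=\frac{8[1]^2[6]^2}{[2]^4[3]^2[4]}+\frac{4[8]}{[2]^2[4]^2}-\frac{12[1][4][6]}{[2]^5[3]}+\frac{2[4]^3}{[2]^6}.
\end{align*}
In particular, these invariants are meromorphic Jacobi forms for $\mathrm{SL}(2,\Z)$, of weights $2$ and $3$ and indices $8$ and $12$.
\end{thm}

\begin{proof}
No denominator in Proposition \ref{prop:pent} or Theorem \ref{thm:hex} vanishes identically under our specialization. Write $\vt,K,\mu,\nu,\Delta$ for the common values of $\vt(w_\pm),K_i,\mu_i^\pm,\nu_i^\pm,\Delta_\pm$. Then $\Delta=\nu-\mu$, and \eqref{eq:quot} gives
\[
\vt=\eta^3[3],\qquad K=\frac{[4]}{[2]^2},\qquad \Delta=-\frac{[1][6]}{\eta^3[2][3]^2[4]},\qquad \Theta=\frac{[8]}{\eta^6[2]^2[3]^2[4]^2}.
\]
The two polygon formulas become $P_5=K\nu-\vt\mu^2$ and $P_6=2\vt\mu^3-3K\nu^2+K\Delta^2-\Theta$. Hence, with $V=Y-\mu$,
\begin{align*}
-6f_\ep(Y)&=2\vt\,(Y-\mu)^3+3K(Y-\nu)^2-K\Delta^2+\Theta\\
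&=2\vt V^3+3KV^2-6K\Delta V+2K\Delta^2+\Theta .
\end{align*}
The Appell-Lerch sums now occur only in the translation. Therefore
\[
I_2(-6f_\ep)=K^2+4\vt K\Delta,\qquad I_3(-6f_\ep)=8\vt^2K\Delta^2+4\vt^2\Theta+12\vt K^2\Delta+2K^3,
\]
which are the stated formulas. The last assertion holds because $[n]$ has weight $-1$ and index $n^2/2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:coeffs}]
By \eqref{eq:thetaexp}, a constant multiple of $\prod_n[n]^{m_n}$ has the expansion
\[
\ell\,\ep^{p_0}\exp\Big(\frac{p_2E_2\ep^2}{24}-\frac{p_4E_4\ep^4}{2880}+\frac{p_6E_6\ep^6}{181440}+O(\ep^8)\Big),\qquad p_k=\sum_nm_nn^k,
\]
for a constant $\ell$. For the terms of Theorem \ref{thm:jacobi}, in the order written, these numbers are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cccc}
 &\multicolumn{2}{c|}{I_2}&\multicolumn{4}{c}{I_3}\\ \hline
\ell&1&-1&1/2&1/2&-3&2\\
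p_0&-2&-2&-3&-3&-3&-3\\
p_2&16&16&24&24&24&24\\
p_4&448&1168&2112&3552&1392&672\\
p_6& & &87504&253824&49704&11904
\end{array}
\]
In each invariant the exponential involving $E_2$ is a common factor. For $I_2$ we have $\sum\ell=0$ and $\sum\ell p_4=-720$. For $I_3$ we have $\sum\ell=\sum\ell p_4=0$ and $\sum\ell p_6=45360$. Thus
\[
I_2(-6f_\ep)=\tfrac14E_4\ep^2+O(\ep^4),\qquad I_3(-6f_\ep)=\tfrac14E_6\ep^3+O(\ep^5).
\]
By Lemma \ref{lem:first}, the leading terms are also $36\ep^2I_2(f)$ and $-216\ep^3I_3(f)$. So $I_2(f)=E_4/144$ and $I_3(f)=-E_6/864$. For $f$ we have $a_3=-\eta^3$ and $a_2=b_2/3=\eta^3H/24$, and \eqref{eq:depress} gives
\[
f(Y)=-\eta^3\Big(Y-\frac H{24}\Big)^3+\frac{E_4}{48\eta^3}\Big(Y-\frac H{24}\Big)-\frac{E_6}{864\eta^6}.
\]
Expanding in $Y$ gives \eqref{eq:coeffs}. Substituting into \eqref{eq:f} gives \eqref{eq:main}, because $\tx=X-\frac12YZ$, $\ty=\eta(Y-HZ^2/24)$ and $\tz=Z/\eta$.
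\end{proof}

\subsection{The original coefficients are not modular}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
We first show that $H\notin\CK$. Put $\tau=i\rho$ and $\tilde q=e^{-2\pi/\rho}$, and let $\rho\to0^+$. Let $\CA$ be the ring of germs of finite sums $\sum_jf_jg_j$, where $f_j$ is a convergent Laurent series in $\rho^{1/2}$ and $g_j$ is one in $\tilde q^{1/8}$. Here Laurent series have finitely many negative powers. In a nonzero element of $\CA$ we may take the $f_j$ linearly independent over $\C$. Extracting the lowest power of $\tilde q$ then shows that the element has the form
\begin{equation}\label{eq:lead}
\tilde q^{\,r}\big(p(\rho)+O(\rho^L)\big)\quad\text{for all }L,
\end{equation}
where $p$ is a nonzero convergent Laurent series in $\rho^{1/2}$.

The function $q=e^{-2\pi\rho}$ lies in $\CA$. So do $E_2,E_4,E_6$, by their transformation laws, and so does $H+12h$, by \eqref{eq:HS}. Suppose that $H\in\CK$. Substituting $H=(H+12h)-12h$ into its equation over $\C[q,E_2,E_4,E_6]$ gives a relation $\sum_jA_jh^j=0$ with $A_j\in\CA$ and nonzero top coefficient. Divide by the lowest power $\tilde q^{\,r}$ that occurs in \eqref{eq:lead} for the nonzero $A_j$. It follows that the asymptotic expansion
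\[
h(i\rho)\sim\sum_{n\ge0}\frac{(-\pi\rho)^n}{n!}\int_\R\frac{v^{2n}\,dv}{\cosh\pi v}
\]
is a formal root of a nonzero polynomial over the field of convergent Laurent series in $\rho^{1/2}$. Convergent Puiseux series form an algebraically closed field, so this expansion converges. But the $n$-th integral is at least $2(2n)!/\pi^{2n+1}$, so it diverges. Hence $H\notin\CK$.

By \eqref{eq:coeffs}, each of $c_{yz2},c_{yz4},c_z$ is a nonconstant polynomial in $H$ over $\CK$. As $H$ is transcendental over $\CK$, none of them lies in $\CK$. So $W\notin\CK[x,y,z]$, and no automorphism of this ring changes that. Finally, take the product of the coefficients of $x^2$ and $y^2z^2$, and divide it by the square of the coefficient of $xyz$. This ratio is invariant under rescaling, and it equals $\qd^4c_{yz2}\notin\CK$.
\end{proof}

\section{Modularity of the matrix factorization}\label{sec:MF}

By \cite[Section 4.3]{LZ}, the matrix factorization mirror to the Seidel Lagrangian is $M=(\bigwedge^*\C^3,\delta)$, where
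\[
\delta=xe_1+ye_2+ze_3+w_x\iota_1+w_y\iota_2+w_z\iota_3,\qquad xw_x+yw_y+zw_z=W .
\]
The $w$'s are explicit elements of $R=\CO(\bH)[x,y,z]$. We need only one of their coefficients. That of $yz^2$ in $w_y$ is
\begin{equation}\label{eq:entry}
\qd^{-4}\sum_{a,b\ge0}\Big((-1)^b(2a+4b+5)q^{(b+1)(2a+b+2)/2}+(2b+2)q^{(a+1)(b+1)}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:MF}]
Comparing the coefficients of $u$ in \eqref{eq:trap} and \eqref{eq:muexp} gives
\[
\sum_{a,b\ge0}(-1)^b(2a+1)q^{(b+1)(2a+b+2)/2}=\frac{1-E_2}{24}.
\]
So \eqref{eq:entry} equals $\qd^{-4}\big(4F+\frac18(1-E_2)\big)$. It is not in $\CK$, by \eqref{eq:H} and Theorem \ref{thm:trans}.

For the isomorphism we use the standard argument that the Koszul stabilization of the residue field does not depend on choices; compare \cite{Dyc}. By \eqref{eq:coords}, the vector $v=(\tx,\ty,\tz)^T$ equals $G\,(x,y,z)^T$, where
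\[
G=\begin{pmatrix}\qd^3&-\frac12\qd^{-2}z&0\\0&\qd\eta&-\frac1{24}\qd^{-6}\eta Hz\\0&0&\qd^{-3}\eta^{-1}\end{pmatrix}\in\mathrm{GL}(3,R).
\]
Conjugation by $\bigwedge^*G$ turns $\delta$ into $\delta'=\sum_i(v_ie_i+w_i'\iota_i)$, where $w'=(w_x,w_y,w_z)G^{-1}$. Write also $\tilde\delta=\sum_i(v_ie_i+\tilde w_i\iota_i)$. We have $\sum v_iw_i'=W$, and $\sum v_i\tilde w_i=W$ by \eqref{eq:main}.

The $v_i$ are polynomial generators of $R$ over $\CO(\bH)$, so their Koszul complex is exact in positive degrees. Hence $w_i'-\tilde w_i=\sum_jB_{ij}v_j$ for an antisymmetric matrix $B$ over $R$. The even operator $\Lambda=\sum_{i<j}B_{ij}\iota_i\iota_j$ commutes with each $\iota_k$, and $[\Lambda,e_k]=\sum_iB_{ik}\iota_i$. Therefore $e^{\Lambda}\tilde\delta e^{-\Lambda}=\delta'$.
\end{proof}

\begin{remark}
At the end of \cite[Section 4.3]{LZ}, three series are singled out and expected to be quasi-modular. The first of them is $F$, so this expectation fails as well.
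\end{remark}

\section{Mirror symmetry over global moduli}\label{sec:global}

\subsection{The global potential and the generalized SYZ map}

Let $\mathrm{SL}(2,\Z)$ act on $\bH\times\C^3$ by
\[
(\tau;\tx,\ty,\tz)\longmapsto\Big(\frac{a\tau+b}{c\tau+d};\ \tx,\ \ty,\ \frac{\tz}{c\tau+d}\Big).
\]
The polynomial \eqref{eq:main} is invariant, and its coefficients are holomorphic at the cusp. So $W$ is a holomorphic function on the total space of $\CO\oplus\CO\oplus\lambda^{-1}$ over the compactified modular curve, viewed as an orbifold. Here $\lambda$ is the Hodge bundle. This is the extension asserted in Theorem \ref{thm:main}. The factorization $\tilde\delta$ extends with it, if $e_3$ and $\iota_3$ are given weights $1$ and $-1$.

The generalized SYZ map $\sigma(q)$ is defined in \cite{CHKL,LZ} by bringing $W$ to the form $x^2+y^3+z^6+\sigma yz^4$. It is determined up to a cube root of unity, which is fixed by $\sigma(0)=-3/2^{2/3}$. The inverse mirror map is the solution $\sigma$, with the same normalization, of
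\begin{equation}\label{eq:j}
1728\,\frac{4\sigma^3}{4\sigma^3+27}=j(\tau).
\end{equation}
The following corollary completes the proof of Theorem \ref{thm:main}.

\begin{cor}
The curve $\{W=0\}\subset\bP(3,2,1)$ is isomorphic to $\C^\times/q^\Z$. The generalized SYZ map equals the inverse mirror map, and is given by
\[
\sigma(q)=-\frac{3E_4}{2^{2/3}E_6^{2/3}}=-\frac3{2^{2/3}}\big(1+576q+235008q^2+\cdots\big).
\]
\end{cor}

\begin{proof}
The Weierstrass function of the lattice $2\pi i\Z+t\Z$ has $g_2=E_4/12$ and $g_3=-E_6/216$. By \eqref{eq:main}, the curve is therefore parametrized by $(\tx,\ty,\tz)=(\frac12\wp'(u),\wp(u),1)$. Its $j$-invariant is $j(\tau)=1728E_4^3/(E_4^3-E_6^2)$. So $\sigma$ satisfies \eqref{eq:j}, that is, $4\sigma^3=-27E_4^3/E_6^2$.
\end{proof}

This expansion agrees with the one obtained from the polygon counts in \cite[Section 3.3]{LZ}. In the closed formula printed there, $E_4^3/E_6^2$ should be replaced by its cube root.

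\subsection{The transformation law in the original coordinates}

We finally regard \eqref{eq:f} as a function $W(X,Y,Z;\tau)$. Its failure to be modular is accounted for by one Mordell integral.

\begin{cor}
We have $W(X',Y',Z';-1/\tau)=W(X,Y,Z;\tau)$, where
\[
Y'=\frac{Y+\frac12h(\tau)Z^2}{\sqrt{-i\tau}},\qquad Z'=\frac{\sqrt{-i\tau}}{\tau}\,Z,\qquad X'=X+\tfrac12(Y'Z'-YZ).
\]
\end{cor}

\begin{proof}
Use $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ and \eqref{eq:HS}. They show that the substitution fixes $\tx$ and $\ty$, and sends $\tz$ to $\tz/\tau$. This leaves \eqref{eq:main} unchanged.
\end{proof}

\begin{remark}
By \eqref{eq:sym} and \eqref{eq:diag}, the function $\mu(u,u)$ is even and elliptic. Lemma \ref{lem:H} then gives $\mu(u,u)=\wp(u)/\eta^3+H/24$. So on the mirror curve, the coordinate $Y/Z^2$ supplied by Floer theory is the Appell-Lerch sum $\mu(u,u)$. The change of coordinates \eqref{eq:coords} replaces it by $\wp(u)$.
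\end{remark}

\end{document}
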